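\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\noi}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\kap}{\kappa}
\newcommand{\iy}{\infty}
\newcommand{\oo}{\overline}
\newcommand{\calC}{{\cal C}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calZ}{{\cal Z}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calH}{{\cal H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noi{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
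\numberwithin{equation}{section}

\title{Heavy traffic limits of multiclass queueing networks under the non-preemptive earliest-deadline-first discipline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an open network in which customers have end-to-end deadlines and each station serves the customer whose deadline is earliest. The routes are arbitrary and may revisit stations, and service times are general and class dependent. We prove a heavy traffic limit theorem for the queue lengths, the lead time measures and the number of late customers. The limit is driven by a Brownian motion with oblique reflection in a domain that is in general curved and non-convex. State space collapse and tightness hold for all deadline distributions with finite mean. Uniqueness in law of the limit, and hence convergence, holds under a mild condition on ratios of their tails. The first-in-system-first-out discipline is a special case.

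\medskip
\noi{\bf AMS subject classifications:}\, 60K25, 60F17, 60J60, 68M20

\medskip
\noi{\bf Keywords:}\, due dates, earliest deadline first, multiclass networks, heavy traffic, state space collapse, reflected Brownian motion, measure-valued processes
\end{abstract}

\section{Introduction}

A packet crossing a communication network, or an order moving through a factory, often has to finish all its stages of service by a given time. The standard scheduling rule for such traffic is earliest-deadline-first (EDF), and the basic question about it is how many customers will be late. For one server, scaling limits answer this question. For networks that are not feed-forward, the answer has rested on a convergence hypothesis that remained unproved.

This article treats a network of single-server stations. Each customer follows one of finitely many routes and keeps the same deadline throughout. Its {\it lead time} is the time left until that deadline. A server that becomes free takes the waiting customer with the smallest lead time and serves it without interruption. Deadlines are called {\it hard} if late customers renege and {\it soft} if they stay, and ours are soft. When all initial lead times are zero, EDF becomes first-in-system-first-out (FISFO).

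Scaling limits for a single station are well developed. Doytchinov, Lehoczky and Shreve \cite{DLS} showed that in heavy traffic the lead time measure is a deterministic function of the workload, described by a {\it frontier}. Kruk et al.\ \cite{KLRS} obtained the counterpart for hard deadlines. Atar, Biswas and Kaspi \cite{ABK} found the fluid limit of the non-preemptive queue with reneging, by comparing it with a potential queue in which nobody is served. This led to the measure-valued Skorohod map \cite{ABKR} and to many-server limits \cite{ABK2}.

Much less is known for networks, whose study was initiated by Lehoczky \cite{Leh}. Subcritical EDF networks are stable \cite{Bra01,Kruk19}. Fluid limits for single-class networks were obtained by Atar and Shadmi \cite{AS}. The work closest to ours is by Kruk, Lehoczky, Shreve and Yeung \cite{KLSY}. For routes that do not revisit a station, and bounded scaled deadlines, they identified the lead time measures in heavy traffic {\it assuming} that the scaled workloads and the internal arrival processes converge (their Assumption 2.1). They note that this holds in feed-forward networks and that no general sufficient condition is known otherwise. Kruk \cite{Kruk10} described the invariant states of the fluid model with feedback, and showed that the associated lifting map is nonlinear. In \cite{Kruk11} he proved asymptotic stability of feed-forward fluid models and gave a feed-forward FISFO network whose heavy traffic limit is not of the conventional type. Convergence cannot be taken for granted: under first-in-first-out, for example, a multiclass network may have no Brownian approximation \cite{DWang}. The general method of Bramson \cite{Bra98} and Williams \cite{Wil98} has been carried out for particular disciplines and topologies (see also \cite{BD}). It is built on a linear lifting map, so it does not apply here.

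We prove the heavy traffic limit theorem for EDF networks with arbitrary routes. No convergence is assumed, and there is no condition on the mean service times other than critical loading. The limit is the unique solution in law of
\[
\Psi(W)=X+I,
\]
where $W$ is the vector of workloads, $X$ is a Brownian motion, $I$ is the idleness, and $\Psi$ is an explicit nonlinear map. The lead time measures are functions of $W$, and the number of late customers is given by an occupation time of $W$. To our knowledge the result is new even for FISFO.

The proof has two main parts. The first is a rigidity property of the measure-valued fluid model: a bounded solution that has existed since time $-\iy$ is an invariant state (Lemma \ref{l-fluid}). Since the discipline fixes no order among the stations, we find one from the solution itself. We show that some station must be saturated at the smallest lead time ever present, remove that station, and repeat. The induction along routes used for this is related to the analysis of the longest-in-system protocol in \cite{And}.

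The second part is uniqueness in law. The domain of $\Psi(W)$ is neither convex nor polyhedral and has corners of every codimension. The theorems for convex polyhedra \cite{TW,DW} and for isolated singular points \cite{KW,CK} therefore do not cover it, and the invariance principle of \cite{KaW} takes uniqueness as a hypothesis. For piecewise linear $\Psi$ we adapt the Krein--Rutman argument of Kwon and Williams \cite{KW} and Taylor and Williams \cite{TW}. To pass to curved domains we compare two exponents. The process makes at most of order $\eps^{-\alpha'}$ excursions of size $\eps$ from a corner, while a resolvent oscillates there by at most $\eps^\beta$, and $\beta>\alpha'$. The oscillation bound comes from a blow-up and a Liouville theorem, in the manner of Simon \cite{Sim}.

\medskip
\noi{\bf Notation:}
For a distribution function $G$ let $\oo G=1-G$. For $w\in\R^J$ and $A\subset\{1,\ldots,J\}$, $w_A$ is the vector of coordinates in $A$. The unit vectors are $e_j$, their sum is ${\bf 1}$, and $\Ir$ denotes an indicator. The closed ball with center $z$ and radius $r$, intersected with the state space at hand, is $B(z,r)$. The oscillation of $f$ on a set $B$ is $\osc(f,B)$. A continuous map is a {\it selection} of $\varphi_1,\ldots,\varphi_m$ if at every point it equals one of them. Finite measures carry the weak topology, paths that are right continuous with left limits (RCLL) carry the $J_1$ topology, and $\Rightarrow$ is convergence in distribution. A sequence of processes is $C$-tight if it is tight and its limits are continuous.

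Section 2 contains the model and the results, and Section 3 the proofs.

\section{The queueing model and main results}

There are $J$ stations and finitely many routes. Route $r$ has $n_r$ steps, and step $k$ takes place at station $s(r,k)$. A pair $c=(r,k)$ is a {\it class}, and $c^-=(r,k-1)$. Customer counts indexed by $(r,0)$ are zero. The set of classes served at station $j$ is $\calC_j$. A parameter of route $r$ is also written with the index of any of its classes, as in $\la_c=\la_r$.

The networks are indexed by $N$. In the $N$-th one, customers enter route $r$ according to $E^N_r(t)=E_r(\la^N_rt)$. After station $s(c)$ has spent $t$ units of time on class $c$, it has completed $S^N_c(t)=S_c(t/m^N_c)$ services of that class. Here $E_r$ and $S_c$ are renewal processes whose inter-renewal times are positive, with mean one and finite variances $\sigma_r^2$ and $\sigma_c^2$. The $i$-th customer of route $r$ has initial lead time $N\ell^N_{r,i}$, where the $\ell^N_{r,i}$ are non-negative and i.i.d.\ with distribution function $G^N_r$. All these primitives are independent. The network starts empty. Each station is non-idling and uses non-preemptive EDF. Ties and simultaneous events are resolved by a fixed rule that depends only on the past.

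\begin{assumption}\label{a1}
As $N\to\iy$,
\begin{itemize}
\item[(i)] $\la^N_r\to\la_r>0$, $m^N_c\to m_c>0$ and $N(\sum_{c\in\calC_j}\la^N_cm^N_c-1)\to\theta_j\in\R$;
\item[(ii)] $G^N_r$ converges weakly to $G_r$, and its mean converges to the mean of $G_r$, which is finite.
\end{itemize}
Moreover, with $m_{rj}=\sum_{k:\,s(r,k)=j}m_{(r,k)}$, the matrix
\[
\Gamma_{ij}=\sum_r\la_r\sigma_r^2m_{ri}m_{rj}+\Ir_{\{i=j\}}\sum_{c\in\calC_j}\la_cm_c^2\sigma_c^2
\]
is nonsingular.
\end{assumption}

The last condition holds if each station has a class with non-deterministic service. Put $\rho_c=\la_cm_c$, so that $\sum_{c\in\calC_j}\rho_c=1$.

\begin{assumption}\label{a2}
For all routes $r,r'$, the function $\oo G_r/(\oo G_r+\oo G_{r'})$, on the interval where its denominator is positive, has finitely many discontinuities and has a limit at the right endpoint (finite or infinite).
\end{assumption}

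\begin{remark}
Assumption \ref{a2} holds for deterministic, finitely valued, uniform, exponential, gamma and Pareto laws, which may differ from route to route. It holds for any law that is common to all routes. It also holds when the initial lead times are not scaled up with $N$ and have fixed laws with finite mean, because then every $G_r$ is the point mass at $0$.
\end{remark}

Now we scale time by $N^2$ and space by $N$. For $c=(r,k)$, let $N\la^N_rZ^N_c(t)$ be the number of route $r$ customers that have arrived by time $N^2t$ and have not completed step $k$. Let $N\la^N_r\eta^N_c(t,y)$ be the number of these whose lead time is at most $Ny$. The scaled {\it queue measure} of class $c$, and the scaled workload of station $j$ computed from mean service times, are
\[
\calQ^N_c(t)(-\iy,y]=\la^N_c\big(\eta^N_c(t,y)-\eta^N_{c^-}(t,y)\big),\qquad
W^N_j(t)=\sum_{c\in\calC_j}m^N_c\,\calQ^N_c(t)(\R).
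\]
The idle time of station $j$ in $[0,N^2t]$ is $NI^N_j(t)$.

Next we define the lifting map. Let
\[
H_r(y)=\int_y^\iy\oo G_r(x)dx,\qquad H_r(\iy)=0 .
\]
For a vector of frontiers $F\in(-\iy,\iy]^J$ define $z=z(F)$ recursively by
\begin{equation}\label{e-z}
z_c=z_{c^-}\vee H_c(F_{s(c)}),
\end{equation}
and let $\calZ$ be the set of all such $z$. This describes a state in which a customer passes station $j$ without delay if its lead time is below $F_j$, and otherwise waits there until its lead time has dropped to $F_j$. Up to notation, these are the states found in \cite{KLSY,Kruk10}. Put
\[
{\sf w}_j(z)=\sum_{c\in\calC_j}\rho_c(z_c-z_{c^-}),\qquad {\sf u}_j(z)=\sum_{c\in\calC_j}\rho_cz_c .
\]
The first is the work present at station $j$. The second is all the work in the network that station $j$ will have to do. By Lemma \ref{l-lift} below, ${\sf w}$ maps $\calZ$ bijectively onto $\R_+^J$. Denote its inverse by $\Delta$ and set
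\[
\Psi={\sf u}\circ\Delta .
\]

\begin{definition}\label{d-sp}
A continuous process $(W,X)$ solves the Skorohod problem for $\Psi$ from $w\in\R_+^J$ if
\begin{enumerate}
\item $W(0)=w$ and $W(t)\in\R_+^J$ for all $t$;
\item $X(0)=0$ and $X$ is a Brownian motion with drift $\theta$ and covariance $\Gamma$ in the filtration generated by $(W,X)$;
\item $I=\Psi(W)-\Psi(w)-X$ is non-decreasing, and $I_j$ is constant on every interval on which $W_j>0$.
\end{enumerate}
\end{definition}

The main results are as follows.

\begin{theorem}\label{t-ssc}
Let Assumption \ref{a1} hold.
\begin{itemize}
\item[(a)] For every $T$ and every class $c$, in probability,
\[
\sup_{t\le T}|Z^N(t)-\Delta(W^N(t))|\to0,\qquad
\sup_{t\le T,\ y\in\R}\big|\eta^N_c(t,y)-(Z^N_c(t)-H_c(y))^+\big|\to0 .
\]
\item[(b)] The sequence $(W^N,I^N)$ is $C$-tight. For every limit $(W,I)$, the pair $(W,\Psi(W)-I)$ solves the Skorohod problem from $0$.
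\end{itemize}
\end{theorem}

\begin{theorem}\label{t-uniq}
Under Assumptions \ref{a1} and \ref{a2}, the Skorohod problem has a solution from every $w\in\R_+^J$, and the solution is unique in law.
\end{theorem}

\begin{theorem}\label{t-main}
Let Assumptions \ref{a1} and \ref{a2} hold. Let $(W,X)$ be the solution from $0$ and put $Z=\Delta(W)$.
\begin{itemize}
\item[(a)] $(W^N,I^N,Z^N,\calQ^N)\Rightarrow(W,I,Z,\calQ)$, where
\[
\calQ_c(t)(dy)=\la_c\oo G_c(y)\,\Ir_{\{Z_{c^-}(t)<H_c(y)<Z_c(t)\}}\,dy .
\]
\item[(b)] Let $\Lambda^N_r(T)$ be the number of route $r$ customers that arrive in $[0,N^2T]$ and leave the network after their deadline. If $G_r(0)=0$, then
\[
N^{-2}\Lambda^N_r(T)\Rightarrow\la_r\int_0^T\Ir_{\{Z_{(r,n_r)}(t)>H_r(0)\}}dt .
\]
\end{itemize}
\end{theorem}

Note that $H_r(0)$ is the mean of $G_r$. So in the limit the customers of a route are late exactly when the population of that route exceeds its arrival rate times its mean initial lead time.

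\begin{remark}
Assumption \ref{a2} is used only for uniqueness, and we do not know whether it can be dropped. Networks with reneging, preemption or Markovian routing are not treated here.
\end{remark}

\begin{example}
Take three stations in a ring under FISFO. Route $j$ visits station $j$ and then station $j+1$ (mod $3$), with loads $1-a$ and $a$, where $0<a<1$. In terms of $x_j=(-F_j)^+$,
\[
w_j=(1-a)x_j+a(x_j-x_{j-1})^+,\qquad \Psi_j(w)=(1-a)x_j+a(x_j\vee x_{j-1}).
\]
The range of $\Psi$ contains $(1,a,0)$ and $(a,0,1)$. It does not contain their midpoint. Indeed, if $\Psi_1$ is the largest coordinate then $x_1=\Psi_1$, and so $\Psi_2\ge a\Psi_1$. Thus $\Psi(W)$ is a reflected Brownian motion in a non-convex cone.
\end{example}

\section{Proofs}

We begin with four lemmas, on the lifting map, the Skorohod problem, the primitives and the fluid model.

It is convenient to work with a class of problems that is closed under rescaling. A {\it system} is a pair $(b,\Psi)$, where $b\in[-\iy,\iy)^J$ and $\Psi$ maps $\K=\{w\in\R^J:w\ge b\}$ into $\R^J$. It is {\it admissible}, with constant $L$, if $\Psi$ is $L$-Lipschitz and, for every set $A$ of coordinates,
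\begin{equation}\label{e-adm}
|w-w'|\le L|\Psi_{A^c}(w)-\Psi_{A^c}(w')|\qquad\text{whenever } w,w'\in\K,\ w_A=w'_A=b_A .
\end{equation}
The case $A=\emptyset$ says that $\Psi$ is bi-Lipschitz.

\begin{lemma}\label{l-lift}
The map ${\sf w}:\calZ\to\R_+^J$ is a bijection with a Lipschitz inverse $\Delta$, and $(0,\Psi)$ is admissible. Under Assumption \ref{a2}, $\Psi$ is a selection of finitely many $C^1$ maps from $\R^J$ to $\R^J$.
\end{lemma}

\pf A version of the bijection appears in \cite[Theorem 3.2]{KLSY}. Write $q_c=z_c-z_{c^-}=(H_c(F_{s(c)})-z_{c^-})^+$.

{\it Surjectivity.} Fix $w\in\R^J_+$. Suppose that the stations in a set $P$ have been given frontiers $F_i\ge y$, that all the others have frontier $y$, and that ${\sf w}\le w$ with equality on $P$. This holds for $P=\emptyset$ and $y=\iy$. Now decrease $y$. This does not change ${\sf w}_i$ for $i\in P$, since a class at $i$ with an earlier step outside $P$ has $q_c=0$. The other ${\sf w}_j$ vary continuously. If $j$ is the first station outside $P$ on some route, then ${\sf w}_j\to\iy$ as $y\to-\iy$. So there is a first $y$ at which ${\sf w}_j=w_j$ for some $j\notin P$. Add this $j$ to $P$ and repeat.

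{\it Lipschitz inverse.} Let $z=z(F)$ and $z'=z(F')$, and put $\eps_j=\max_{c\in\calC_j}|q_c-q'_c|$. Write $i\prec j$ if $F_i\vee F'_i>F_j\vee F'_j$. Fix $j$ and suppose, by symmetry, that $F_j\le F'_j$. If $c\in\calC_j$ and $q'_c>q_c$, then $H_c(F'_j)>z'_{c^-}$. Hence every station $i$ visited earlier on the route has $F'_i>F'_j$, and so $i\prec j$. Therefore
\[
q'_c-q_c\le z_{c^-}-z'_{c^-}\le C\max_{i\prec j}\eps_i .
\]
This one-sided bound, together with $\sum_{c\in\calC_j}\rho_c(q_c-q'_c)={\sf w}_j(z)-{\sf w}_j(z')$, gives $\eps_j\le C(|{\sf w}_j(z)-{\sf w}_j(z')|+\max_{i\prec j}\eps_i)$. Induction along $\prec$ yields $|z-z'|\le C|{\sf w}(z)-{\sf w}(z')|$.

{\it Admissibility.} Suppose that ${\sf w}_A(z)={\sf w}_A(z')=0$. Then we may take $F_j=F'_j=\iy$ for $j\in A$. This time put $\eps_j=\max_{c\in\calC_j}|z_c-z'_c|$, and write $i\prec j$ if $F_i\wedge F'_i<F_j\wedge F'_j$. Fix $j\notin A$ with, say, $F_j\le F'_j$. If $c\in\calC_j$ and $z'_c>z_c$, then $z'_c=H_c(F'_i)>H_c(F_j)$ for a station $i$ visited no later than step $c$. Then $i\prec j$, $i\notin A$ and $z'_c-z_c\le\eps_i$. As before, $\eps_j\le C(|{\sf u}_j(z)-{\sf u}_j(z')|+\max_{i\prec j}\eps_i)$. Classes at stations in $A$ have $z_c=z_{c^-}$ and $z'_c=z'_{c^-}$. So \eqref{e-adm} follows.

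{\it Smooth pieces.} For a set $B$ of classes and $c\in B$, define $\vartheta_{B,c}$ on $\R_+$ by
\[
\vartheta_{B,c}\Big(\sum_{c'\in B}\rho_{c'}H_{c'}(y)\Big)=H_c(y).
\]
It is Lipschitz, with derivative $\oo G_c(y)/\sum_{c'\in B}\rho_{c'}\oo G_{c'}(y)$ almost everywhere. By Assumption \ref{a2} this derivative has finitely many discontinuities and has one-sided limits everywhere, including at the argument $0$. So $\vartheta_{B,c}$ is a selection of finitely many $C^1$ functions on $\R$.

Given $w$, let $\Delta(w)=z(F)$ and list the stations so that $F_j$ is non-increasing. Let $B_j$ be the set of classes in $\calC_j$ all of whose earlier steps are at stations listed before $j$. Then $q_c=0$ for $c\in\calC_j\setminus B_j$, and
\[
q_c=\vartheta_{B_j,c}\Big(w_j+\sum_{c'\in B_j}\rho_{c'}z_{c'^-}\Big)-z_{c^-},\qquad c\in B_j .
\]
The right side involves only $w_j$ and the $q$'s of stations listed before $j$. There are finitely many lists, so $\Delta$ and $\Psi$ are selections of finitely many $C^1$ maps. \qed

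The next lemma is an oscillation inequality, proved by an induction of the kind used in \cite{BeK,DW}.

\begin{lemma}\label{l-osc}
Let $(b,\Psi)$ be admissible and let $W$ be an RCLL path in $\K$. Let $I$ be continuous and non-decreasing, with $I_j$ constant on every interval on which $W_j>b_j$. Put $Y=\Psi(W)-I$. Then, with $C$ depending only on $J$ and $L$,
\[
\osc(W,[s,t])+|I(t)-I(s)|\le C\osc(Y,[s,t]).
\]
\end{lemma}

\pf Let $\del>\osc(Y,[s,t])$ and $A=\{j:I_j(t)>I_j(s)\}$. It suffices to show that $\osc(W,[s,t])\le C_{|A|}\del$ for some increasing constants $C_m$. We can take $C_0=L$. Let $A\ne\emptyset$ and $C'=C_{|A|-1}+1$. Let $\tau$ be the first time in $[s,t]$ at which $W_j-b_j\ge C'\del$ for some $j\in A$, or $t$ if there is none.

On $[s,\tau)$, replace $W_A$ by $b_A$ to get a path $\tilde W$ within $\sqrt JC'\del$ of $W$. The oscillation of $\Psi_{A^c}(W)=Y_{A^c}+I_{A^c}$ is less than $\del$. So by \eqref{e-adm}, the oscillations of $\tilde W$ and $W$ on $[s,\tau)$ are at most a constant times $\del$. The jump of $W$ at $\tau$ is at most $L\del$.

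If $\tau<t$, let $\sigma$ be the last time in $[\tau,t]$ with $I_j(\sigma)=I_j(\tau)$, for the $j$ above. By induction $\osc(W,[\tau,\sigma])\le C_{|A|-1}\del$, so $W_j(\sigma)>b_j$. By right continuity this forces $\sigma=t$, and the bound follows. \qed

As in \cite{ABK}, we use the potential queue. Let $N\la^N_r\calH^N_r(t,x)$ be the number of route $r$ customers, served or not, that arrive by time $Nt$ and have deadline later than $Nx$. Put $\bar E^N_r(t)=E^N_r(Nt)/(N\la^N_r)$ and $\bar S^N_c(t)=m^N_cS^N_c(Nt)/N$.

\begin{lemma}\label{l-prim}
Fix $T$. There are $\eps_N\to0$ and events $\Omega_N$ with $\p(\Omega_N)\to1$ on which the following holds. For all $s,t\in[0,NT]$ with $|t-s|\le1/\eps_N$, and all $x\ge t-1/\eps_N$, the quantities
\[
\bar E^N_r(t)-\bar E^N_r(s)-(t-s),\quad \bar S^N_c(t)-\bar S^N_c(s)-(t-s),\quad \calH^N_r(t,x)-H_r(x-t)+H_r(x)
\]
are at most $\eps_N$ in absolute value.
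\end{lemma}

\pf It suffices to prove uniform convergence in probability with $1/\eps_N$ replaced by a constant $K$. The processes $\bar E^N_r(Nt)-Nt$ and $\bar S^N_c(Nt)-Nt$ converge to Brownian motions, so they are $C$-tight. This takes care of the first two quantities.

For the third, drop the index $r$ and fix $\eps>0$. Given the arrival times, $N\la^N\calH^N(t,x)$ is a sum of independent Bernoulli variables, and the conditional mean of $\calH^N(t,x)$ is $\int_{[0,t]}\oo G{}^N(x-u)\,d\bar E^N(u)$. With probability tending to one, the increments of $\bar E^N$ over all intervals of length at most $\eps$ are within $\eps^2$ of these lengths. Since $\oo G{}^N$ is monotone, the conditional mean is then within $C\eps$ of $\int_0^t\oo G{}^N(x-u)du$, uniformly over $x\ge t-K$. By Assumption \ref{a1}(ii), this integral converges uniformly to $H(x-t)-H(x)$.

By Bernstein's inequality, the conditional probability that $\calH^N(t,x)$ deviates from its conditional mean by more than $\eps$ is at most $2e^{-\kap N}$, for some $\kap>0$. Take $K$ so large that $H(K-1)<\eps$. A union bound covers the $O(N)$ points of a grid of mesh $\eps$ in $\{0\le t\le NT,\ |x-t|\le K\}$. Monotonicity of $\calH^N$ in $t$ and in $x$ then gives the estimate at all remaining points. \qed

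We turn to the fluid model. Below, $\xi_c(t,x)$ is the normalized mass of customers that have deadline at most $x$ and have not completed step $c$ at time $t$. The mass with deadline at most $x$ that completes this step during $(s,t]$ is
\[
D_c(s,t,x)=\xi_c(s,x)-\xi_c(t,x)+\int_s^tG_c(x-u)du .
\]

\begin{lemma}\label{l-fluid}
Let $\xi_c$ be bounded Lipschitz functions on $(-\iy,0]\times\R$ that satisfy the following for $s<t\le0$ and $x<x'$.
\begin{itemize}
\item[(F1)] $0\le\xi_{c^-}\le\xi_c$, and $0\le\xi_c(t,x')-\xi_c(t,x)\le H_c(x-t)-H_c(x'-t)$.
\item[(F2)] $0\le D_c(s,t,x)\le D_c(s,t,x')$.
\item[(F3)] $\sum_{c\in\calC_j}\rho_cD_c(s,t,x)\le t-s$, with equality if $\xi_c(\cdot,x)>\xi_{c^-}(\cdot,x)$ on $(s,t)$ for some $c\in\calC_j$.
\end{itemize}
Then there is $z\in\calZ$ such that $\xi_c(t,t+y)=(z_c-H_c(y))^+$ for all $c$, $t$ and $y$.
\end{lemma}

\pf For $u>x$ we have $G_c(x-u)=0$. Whenever $\sum_c\rho_c\xi_c(u,x)$ is positive, some class has $\xi_c>\xi_{c^-}$, and then by (F2) and (F3) the sum decreases in $u$ at rate at least one. As $\xi$ is bounded, there is $a_0\in\R$ such that $\xi_c(t,t+a_0)=0$ for all $c$ and $t$.

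We assign frontiers to the stations one at a time. Suppose that each $j$ in a set $P$ has been assigned a frontier $F_j\le a_0$. Let $\calU$ be the set of classes $(r,k)$ whose steps $1,\ldots,k$ all avoid $P$. The induction hypothesis is:
\begin{itemize}
\item for $c\in\calU$, $\xi_c(t,t+a_0)=0$ for all $t$;
\item for $c=(r,k)\notin\calU$, $\xi_c(t,t+y)=(H_c(f_c)-H_c(y))^+$, where $f_c$ is the least $F_j$ among the stations of $P$ visited in steps $1,\ldots,k$.
\end{itemize}
It holds for $P=\emptyset$. If $\xi_c\equiv0$ for all $c\in\calU$, put $F_j=\iy$ for $j\notin P$, and the lemma holds with $z=z(F)$. Otherwise let
\[
a=\sup\{y:\ \xi_c(t,t+y)=0\text{ for all }t\le0,\ c\in\calU\}\in[a_0,\iy).
\]
For $x\ge t+a$ define the {\it deficits}
\[
d_c(t,x)=H_c(a)-H_c(x-t)-\xi_c(t,x),\qquad d_j(t,x)=\sum_{c\in\calU\cap\calC_j}\rho_cd_c(t,x).
\]
For $c\in\calU$, (F1) shows that $d_c$ is non-negative and non-decreasing in $x$. For $c\notin\calU$ it is constant. In either case $d_c(t,x)-d_c(s,x)=D_c(s,t,x)-(t-s)$. Since $\sum_{c\in\calC_j}\rho_c=1$, (F3) gives:
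\begin{equation}\label{e-def}
\begin{gathered}
d_j(\cdot,x)\text{ is non-increasing, and is constant on any interval}\\
\text{on which }\xi_c(\cdot,x)>\xi_{c^-}(\cdot,x)\text{ for some }c\in\calC_j .
\end{gathered}
\end{equation}
Also, for $c\in\calU$ and $x\ge t+a$, we have $D_c(s,t,x)\ge D_c(s,t,t+a)\ge(t-s)G_c(a)$. That is,
\begin{equation}\label{e-slow}
\xi_c(t,x)\le\xi_c(s,x)+\int_s^t\big(G_c(x-u)-G_c(a)\big)du .
\end{equation}

We claim that $d_j\equiv0$ for some $j$ with $\calU\cap\calC_j\ne\emptyset$. Suppose not. Then each such $j$ has $d_j(t_1,x_1)>0$ at some point. By (F1), $|d_j(s,x)-d_j(s,x_1)|\to0$ as $s\to-\iy$. So by \eqref{e-def} there is $\del>0$ with
\begin{equation}\label{e-del}
\lim_{s\to-\iy}d_j(s,x)\ge\del\qquad\text{for all such $j$ and all }x .
\end{equation}

{\it Step 1.} Put $\mu_c(h)=\sup_t\xi_c(t,t+a+h)$. We show, by induction along the route, that $\mu_c(h)=o(h)$ as $h\downarrow0$ for every $c\in\calU$. If $\oo G_c(a)=0$ then $\xi_c\equiv0$ by (F1). So let $\oo G_c(a)>0$, and assume that $\mu_{c^-}(h)=o(h)$, which is trivial for the first step. Then there are $\kap,h_0>0$ such that
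\[
d_{c^-}(s,s+a+h)\ge\kap\,(h\wedge h_0)\qquad\text{for all }s\le0,\ h>0 .
\]
Let $j=s(c)$, take $h<\del\wedge\rho_c\kap h_0$, fix $t$, and put $x=t+a+h$. Note that $d_j(t,x)\le h$. By \eqref{e-def} and \eqref{e-del}, there is a last time $s\le t$ at which $\xi_c(s,x)=\xi_{c^-}(s,x)$, and
\[
h\ge d_j(t,x)=d_j(s,x)\ge\rho_cd_c(s,x)=\rho_cd_{c^-}(s,x)\ge\rho_c\kap\,\big((x-s-a)\wedge h_0\big).
\]
Hence $t-s\le x-s-a\le Ch$, with $C=1/(\rho_c\kap)$. Now \eqref{e-slow} gives
\[
\xi_c(t,x)\le\mu_{c^-}(Ch)+Ch\big(G_c(a+Ch)-G_c(a)\big).
\]
The right side does not depend on $t$, and it is $o(h)$ because $G_c$ is right continuous.

{\it Step 2.} Fix $t$ and a small $h$, put $x=t+a+h$, and consider $v(u)=\sum_{c\in\calU}\rho_c\xi_c(u,x)$ for $u\in[t-h,t]$. By Step 1, $v(t-h)=o(h)$. By \eqref{e-slow}, each $\xi_c(\cdot,x)$ has derivative at most $G_c(a+2h)-G_c(a)=o(1)$. If $v(u)>0$, some $c_0\in\calU$ has $\xi_{c_0}(u,x)>\xi_{c_0^-}(u,x)$, and then $\oo G_{c_0}(a)>0$. By \eqref{e-def}, the terms of $v$ that belong to the station $j=s(c_0)$ have total derivative
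\[
-\sum_{c\in\calU\cap\calC_j}\rho_c\oo G_c(x-u)\le-\rho_{c_0}\oo G_{c_0}(a+2h).
\]
So for small $h$ we have $v'\le-\kap'$ almost everywhere on $\{v>0\}$, where $\kap'>0$ depends on neither $h$ nor $t$. Thus $v(t)=0$ for all $t$ once $h$ is small. This contradicts the definition of $a$ and proves the claim.

Take $j$ as in the claim, add it to $P$, and set $F_j=a$. Consider a class $c$ that leaves $\calU$. It equals or follows some $c'\in\calU\cap\calC_j$, so $\xi_c(t,t+y)\ge\xi_{c'}(t,t+y)=(H_c(a)-H_c(y))^+$. The reverse inequality holds by (F1). For classes already outside $\calU$, $f_c$ does not change. The induction hypothesis is thus restored with $a$ in place of $a_0$. \qed

\subsection{Proof of state space collapse and tightness}

\noi{\bf Proof of Theorem \ref{t-ssc}:}
Fix $T$ and $K$, and let $\zeta^N=T\wedge\inf\{t:|Z^N(t)|>K\}$. We first show that the suprema in (a), restricted to $t\le\zeta^N$, tend to zero uniformly on $\Omega_N$. To this end take any sample points in $\Omega_N$ and any times $t_N\le\zeta^N$. For $t\le0$ define
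\[
\xi^N_c(t,x)=\eta^N_c(t_N+t/N,\ x-t),
\]
with the value $0$ if $t_N+t/N<0$. It counts the customers with deadline at most $N^2t_N+Nx$.

By Lemma \ref{l-prim}, the increments of $\xi^N_c$ in $x$ obey (F1) up to $o(1)$, locally uniformly. The normalized number of arrivals during $(s,t]$ with deadline at most $x$ is $\int_s^tG_c(x-u)du+o(1)$. The normalized number of class $c$ completions, multiplied by $\rho_c$, equals the time spent on class $c$ up to $o(1)$. Hence, along a subsequence, $\xi^N$ converges locally uniformly to a bounded Lipschitz limit $\xi$, and $Nt_N\to t_0\in[0,\iy]$. For times later than $-t_0$, the limit satisfies (F1), (F2) and the inequality in (F3).

Suppose that $\xi_c(\cdot,x)>\xi_{c^-}(\cdot,x)$ on a compact interval. Then for large $N$, station $s(c)$ has waiting customers with deadline at most $x$ throughout the interval. So it is busy, and every service that it starts is given to such a customer. At most one completion comes from a service started earlier. This proves the equality in (F3). If $t_0<\iy$, then $\xi=0$ up to time $-t_0$, and (F1)--(F3) hold trivially there.

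Lemma \ref{l-fluid} now gives $\eta^N_c(t_N,y)\to(z_c-H_c(y))^+$ for some $z\in\calZ$. By Lemma \ref{l-prim}, $Z^N_c(t_N)-\eta^N_c(t_N,y)\le H_c(y)+\eps_N$. Therefore $Z^N(t_N)\to z$, and the convergence of these distribution functions is uniform in $y$. Also $\Delta(W^N(t_N))\to\Delta({\sf w}(z))=z$. Since the sample points and the $t_N$ were arbitrary, (a) holds up to time $\zeta^N$.

To remove the stopping, let $N^2T^N_c(t)$ be the time spent on class $c$ by time $N^2t$. Put
\[
\hat E^N_r(t)=\frac{E^N_r(N^2t)-\la^N_rN^2t}{N},\qquad \hat S^N_c(t)=\frac{S^N_c(N^2t)-N^2t/m^N_c}{N}.
\]
With $\rho^N_c=\la^N_cm^N_c$, we have
\begin{equation}\label{e-bal}
\rho^N_cZ^N_c(t)=m^N_c\big(\hat E^N_c(t)-\hat S^N_c(T^N_c(t))\big)+N\big(\rho^N_ct-T^N_c(t)\big).
\end{equation}
Summing over $\calC_j$ gives $\Psi(W^N)=X^N+e^N+I^N$, where
\[
X^N_j(t)=\sum_{c\in\calC_j}m^N_c\big(\hat E^N_c(t)-\hat S^N_c(T^N_c(t))\big)+N\Big(\sum_{c\in\calC_j}\rho^N_c-1\Big)t
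\]
and $e^N_j=\Psi_j(W^N)-\sum_{c\in\calC_j}\rho^N_cZ^N_c$. We have shown that $\sup_{t\le\zeta^N}|e^N(t)|\to0$ on $\Omega_N$. Since $T^N_c$ is $1$-Lipschitz, $X^N$ is $C$-tight. Lemma \ref{l-osc} gives, on $\Omega_N$,
\[
\sup_{t\le\zeta^N}|Z^N(t)|\le C\sup_{t\le T}|X^N(t)|+o(1),
\]
with $C$ independent of $K$. Hence $\lim_{K\to\iy}\limsup_N\p(\zeta^N<T)=0$. This proves (a) and shows that $e^N\Rightarrow0$.

By \eqref{e-bal}, $T^N_c(t)\to\rho_ct$ locally uniformly in probability. So $X^N$ converges to a Brownian motion with drift $\theta$ and covariance $\Gamma$. By Lemma \ref{l-osc}, $(W^N,X^N,I^N)$ is $C$-tight. Any limit $(W,X,I)$ clearly satisfies conditions 1 and 3 of Definition \ref{d-sp}.

For condition 2, fix $t$. Let ${\cal G}^N$ be generated by the history up to time $N^2t$, together with the interarrival and service times then in progress. The interarrival and service times that have not yet begun are independent of ${\cal G}^N$ and have their original laws. Build $\tilde X^N$ from them in the same way as $X^N$, with $\rho_cu$ in place of $T^N_c(u)$. By the $C$-tightness of $\hat E^N$ and $\hat S^N$, the residual times in progress are $o(N)$ in probability, and $X^N(t+\cdot)-X^N(t)-\tilde X^N\Rightarrow0$. So $X(t+\cdot)-X(t)$ is independent of the path of $(W,X)$ on $[0,t]$. \qed

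\subsection{Proof of uniqueness for piecewise linear systems}

In this subsection and the next, $r$ denotes a radius, and $c$ and $C$ denote positive constants. Girsanov's theorem puts the solutions for drift $\theta$ in one-to-one correspondence with those for drift $0$, so we take $\theta=0$. Solutions for a general system are defined as in Definition \ref{d-sp}, with $\K$ and $W_j>b_j$ in place of $\R^J_+$ and $W_j>0$. They are regarded as laws on the canonical space of $(W,X)$. A system is {\it solvable} if it has a solution from every point. Let $d(w)=\min_j(w_j-b_j)$.

We use the following facts throughout.
\begin{itemize}
\item By Lemma \ref{l-osc}, the oscillation of $W$ over a bounded time interval has a Gaussian tail, uniformly over all solutions of admissible systems with a given $L$.
\item Let such systems converge, meaning that $b^k\to b$ and that $\Psi^k(w_k)\to\Psi(w)$ whenever $w_k\to w$. Then the limit is admissible. Solutions from convergent starting points are tight, and their limits solve the limit system. In particular, limits of solvable systems are solvable.
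\item If $W$ is a solution, then $(W(r^2\cdot)-z)/r$ is a solution for the {\it blow-up}
\[
\Psi_{z,r}(x)=\frac{\Psi(z+rx)-\Psi(z)}{r},\qquad x\in(\K-z)/r,
\]
which is admissible with the same $L$.
\item As for any martingale problem \cite[Chapters 6 and 12]{SV}, the conditional law of a solution after a stopping time is a.s.\ a solution. For a solvable system, a solution can be continued after a stopping time by any measurable choice of solutions, and uniqueness can be localized.
\end{itemize}

\begin{lemma}\label{l-supp}
The following hold uniformly over all solutions of admissible systems with constant $L$.
\begin{itemize}
\item[(a)] $\E\int_0^T\Ir_{\{d(W(t))\le\eps\}}dt\le C_T\eps^{1/3}$ for $\eps\le1$.
\item[(b)] For all $\del,R>0$ there is $c>0$ such that $\p(\sup_{t\le1}|W(t)-p(t)|\le\del)\ge c$ for every $R$-Lipschitz path $p$ in $\K$ with $p(0)=W(0)$.
\end{itemize}
\end{lemma}

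\pf (a) By \eqref{e-adm} with $A=\{j\}$, the image under $\Psi$ of the face $\{w_j=b_j\}$ lies in the graph of an $L^2$-Lipschitz function on $\R^{J-1}$. Suppose that $W_j(t+h)-b_j\le\eps$. Then either $|I(t+h)-I(t)|>\eps$, or $\Psi(W(t))+X(t+h)-X(t)$ is within $(L+1)\eps$ of that graph. The second event has probability at most $C\eps/\sqrt h$. Since $I$ is monotone, the probability of the first, integrated over $t\in[0,T]$, is at most $Ch\,\E|I(T+h)|/\eps$. Take $h=\eps^{4/3}$.

(b) Choose $t_0<1$ such that $Rt_0\le\del/8$ and $\p(\osc(W,[0,t_0])\le\del/8)\ge3/4$. By (a) there is $\eta\le\del/(4\sqrt J)$ such that $\sigma=\inf\{t:d(W(t))\ge\eta\}$ is at most $t_0$ with probability at least $3/4$. So with probability at least $1/2$ we have $\sigma\le t_0$ and $\osc(W,[0,\sigma])\le\del/8$. On this event define, coordinatewise,
\[
\tilde p(t)=\big(W(\sigma)+p(t)-p(\sigma)\big)\vee(b+\eta{\bf 1}),\qquad \sigma\le t\le1 .
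\]
This path starts at $W(\sigma)$, is $R$-Lipschitz, and stays within $\del/2$ of $p$. By the Cameron--Martin formula, the conditional probability that $X-X(\sigma)$ stays within $\eta/(2L)$ of $\Psi(\tilde p)-\Psi(\tilde p(\sigma))$ on $[\sigma,1]$ is bounded below. If it does, then $|W-\tilde p|\le\eta/2$ as long as $I$ is constant. So $W$ does not reach the boundary, and the bound holds up to time $1$. \qed

By (b) and scaling, the exit time from a ball of radius $R$ has an exponential tail and mean at most $CR^2$.

\begin{lemma}\label{l-hold}
There are $\gamma\in(0,1)$ and $C$, depending only on $J$, $L$ and $\Gamma$, with the following property. Let $u$ be a bounded Borel function on $B(z,R)$. Suppose that from each $w\in B(z,R)$ there is a solution such that $|u(w)-\E u(W(\tau))|\le\kap\,\E\tau$ for all stopping times $\tau\le\inf\{t:|W(t)-z|=R\}$. Then
\[
\osc(u,B(z,r))\le C(r/R)^\gamma\big(\osc(u,B(z,R))+\kap R^2\big),\qquad r\le R .
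\]
\end{lemma}

\pf Let $\omega(r)=\osc(u,B(z,r))$. By scaling and iteration, it suffices to take $R=1$ and show that $\omega(1/4)\le(1-c)\omega(1)+C\kap$. Put $y=z+{\bf 1}/(4\sqrt J)$. The process $\Psi(W)$ is a Brownian motion while it is in the ball of radius $1/(8L\sqrt J)$ about $\Psi(y)$. The exit distribution from this ball is continuous in total variation as a function of the starting point. So for some small $\del$,
\[
\osc(u,B(y,\del))\le\tfrac12\omega(1)+C\kap .
\]
By Lemma \ref{l-supp}(b), any solution from $B(z,1/4)$ hits $B(y,\del)$ before reaching distance $1$ from $z$ with probability at least $c$. Stop at the first of these two times. This gives $\omega(1/4)\le c\osc(u,B(y,\del))+(1-c)\omega(1)+C\kap$. \qed

Call a system {\it conic} if it is admissible and solvable, each $b_j$ is $0$ or $-\iy$, and $\Psi$ is a selection of finitely many linear maps. Along a ray, such a selection is linear, so $\Psi$ is positively homogeneous. Put $A=\{j:b_j=0\}$, and define the {\it spine}
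\[
V=\{v:\ v_A=0\text{ and }\Psi(w+tv)=\Psi(w)+t\Psi(v)\text{ for all }w\in\K,\ t\in\R\}.
\]
It is a linear subspace on which $\Psi$ is linear. Adding an element of $V$ to $W$ turns solutions into solutions. Let $\pi$ be the orthogonal projection onto $V^\perp$. It preserves the coordinates in $A$. Let $\tau_R$ be the first time at which $|\pi W|=R$, so that $\tau_0$ is the hitting time of $V$.

\begin{lemma}\label{l-cone}
For a conic system, the solution from each $w$ has a unique law $\p_w$. If $|A|\ge2$, there are $0\le\alpha<\beta<1$ such that:
\begin{itemize}
\item[(a)] $\p_w(\tau_R<\tau_0)\ge c\,(|\pi w|/R)^\alpha$ whenever $0<|\pi w|\le R$;
\item[(b)] every continuous $h$ that satisfies $|h(w)|\le C(1+|w|)^\beta$ and $h(w)=\E_wh(W(t))$ for all $w$ and $t$ is constant.
\end{itemize}
\end{lemma}

\pf If $A=\emptyset$, then $W=\Psi^{-1}(\Psi(w)+X)$ and uniqueness is clear. This covers the case $V=\R^J$. We let $A\ne\emptyset$ and use induction on the codimension of $V$.

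Let $w\in\K\setminus V$. For small $r$, the blow-up $\Psi_{w,r}$ agrees on the unit ball with a conic system that does not depend on $r$. The spine of that system contains $V$, and by homogeneity it contains $w$. By induction and localization, the law of a solution stopped at $\tau_0$ is unique.

{\it Step 1: the exit law.} Let $\Sp=\{x\in\K\cap V^\perp:|x|=1\}$. For $g\in C(\Sp)$ and $x\in\Sp$ put
\[
{\sf P}g(x)=\E_x\big[g(\pi W(\tau_2)/2);\ \tau_2<\tau_0\big].
\]
Here $\tau_2$ has an exponential tail, by Lemma \ref{l-supp}(b). By scaling and translation, ${\sf P}^n$ is given by the same formula with $2^n$ in place of $2$. By Lemma \ref{l-hold}, ${\sf P}$ is a compact operator on $C(\Sp)$.

If $g\ge0$ and $g\not\equiv0$, then $g(y)>0$ at some $y\in\Sp$ with positive coordinates in $A$. The polygonal path from $x$ to $y$ to $3y$ avoids $V$. So Lemma \ref{l-supp}(b) gives ${\sf P}g(x)>0$ for every $x$. The Krein--Rutman theorem \cite[Theorem 19.3]{Dei} states that a compact operator with this property has its spectral radius as a simple eigenvalue, with a strictly positive eigenfunction and a positive eigenmeasure, and that the rest of its spectrum lies in a smaller disc. Thus there are $0\le\alpha<\alpha_1$, a strictly positive $\varphi\in C(\Sp)$ and a probability measure $\nu$ on $\Sp$ such that
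\begin{equation}\label{e-kr}
\|{\sf P}^ng-2^{-\alpha n}\nu(g)\varphi\|_\iy\le C2^{-\alpha_1n}\|g\|_\iy,\qquad c\,2^{-\alpha n}\le{\sf P}^n1\le C2^{-\alpha n}.
\end{equation}
This gives (a).

Take any solution started in $V$, and $n\ge1$. An {\it attempt} starts when $|\pi W|$ first reaches $2^{-n}$ after a visit to $V$, and ends when $|\pi W|$ hits $0$ or $1$. Let $x_k$ be the value of $2^n\pi W$ at the start of the $k$-th attempt. Summing over the attempts made before $\tau_1$,
\begin{equation}\label{e-att}
\E g(\pi W(\tau_1))=\E\sum_k{\sf P}^ng(x_k),\qquad 1=\E\sum_k{\sf P}^n1(x_k).
\end{equation}
By \eqref{e-kr}, $|{\sf P}^ng-\nu(g){\sf P}^n1|\le C2^{-(\alpha_1-\alpha)n}\|g\|_\iy\,{\sf P}^n1$. Letting $n\to\iy$ shows that $\pi W(\tau_1)$ has law $\nu$. By scaling, so does $\pi W(\tau_R)/R$ for every $R$.

{\it Step 2: uniqueness.} Fix $\eps>0$. Delete the successive time intervals that run from a visit to $V$ until $|\pi W|$ next equals $\eps$. Concatenate what remains of $\pi W$ and of the increments of $X$. After each deletion, $\pi W/\eps$ has law $\nu$ given the past, and the law of the next piece is determined by this position. So the law of the concatenated process does not depend on the solution. On the deleted intervals $d(W)\le\eps$. By Lemma \ref{l-supp}(a), the time deleted from any bounded interval tends to zero in mean. The same is true of the quadratic variation of the deleted part of $X$. Hence the concatenated process converges to $(\pi W,X)$ in probability, locally uniformly, and $(\pi W,X)$ has a unique law. Finally, $W-\pi W\in V$ and
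\[
\Psi_{A^c}(W-\pi W)=\Psi_{A^c}(w)+X_{A^c}-\Psi_{A^c}(\pi W).
\]
By \eqref{e-adm}, $\Psi_{A^c}$ is injective on $V$. So $(\pi W,X)$ determines $W$.

{\it Step 3: $\alpha<1$ when $|A|\ge2$.} Fix $j\in A$. Then $e_j\in\Sp$, and $e_j$ lies on the boundary of $\K$. By invariance of domain, the closed set $\Psi(\K)$ is not a neighborhood of $\Psi(e_j)$. Given a small $\del$, choose $y\notin\Psi(\K)$ within $\del$ of $\Psi(e_j)$, and let $3\eta=\dist(y,\Psi(\K))$.

The segment from any $x\in\Sp$ to $e_j$ stays at distance at least $1/\sqrt2$ from $V$. With probability at least $c$, the following happens under $\p_x$. During $[0,1]$, $W$ stays within $\eta/L$ of this segment and ends within $\eta/L$ of $e_j$. During $[1,2]$, $X$ has oscillation at most $2\del$, and its increment is within $\eta$ of $y-\Psi(e_j)$. On this event $|I(2)-I(1)|\ge\eta$, because $\Psi(W(2))\in\Psi(\K)$. If $\del$ is small, Lemma \ref{l-osc} also gives $1/2<|\pi W|<2$ on $[0,2]$.

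By scaling, in each attempt from level $2^{-n}$ the expected increase of $\sum_iI_i$ while $2^{-n-1}<|\pi W|<2^{-n+1}$ is at least $c2^{-n}$. By \eqref{e-kr} and \eqref{e-att}, the expected number of attempts is at least $c2^{\alpha n}$. Each value of $|\pi W|$ lies in at most two of these ranges, so
\[
c\sum_{n\ge1}2^{(\alpha-1)n}\le\E_0|I(\tau_1)|\le C\,\E_0\sup_{t\le\tau_1}|X(t)|<\iy .
\]
Thus $\alpha<1$. Fix $\beta$ with $\alpha<\beta<1\wedge\alpha_1$.

{\it Step 4: proof of (b).} Call $h$ harmonic if $h(w)=\E_wh(W(t))$ for all $w$ and $t$. Then $h(W)$ is a martingale, and Lemma \ref{l-hold} applies with $\kap=0$. It shows that a harmonic function with growth exponent less than $\gamma$ is constant. It also shows that for $v\in V$ the harmonic function $h(\cdot+v)-h$ has growth exponent $(\beta'-\gamma)^+$ if $h$ has growth exponent $\beta'$. So some iterated difference of $h$ along $v$ is constant, and $h(w+kv)$ is a polynomial in the integer $k$. As $\beta<1$, this polynomial is constant. Hence $h=h\circ\pi$.

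Put $g_n(x)=h(2^nx)-h(0)$ for $x\in\Sp$. Optional stopping under $\p_0$, together with Step 1, gives $\nu(g_n)=0$. Optional stopping under $\p_x$, together with \eqref{e-kr}, gives
\[
|h(x)-h(0)|=|{\sf P}^ng_n(x)|\le C2^{(\beta-\alpha_1)n}\to0 .
\]
The same argument applies to $h(a\,\cdot)$ for each $a>0$. So $h$ is constant. \qed

\subsection{Proof of uniqueness in the general case}

\noi{\bf Proof of Theorem \ref{t-uniq}:}
Here $\K=\R_+^J$. By Lemma \ref{l-lift}, $\Psi$ is admissible and is a selection of $C^1$ maps $\varphi_1,\ldots,\varphi_m$. Theorem \ref{t-ssc} provides a solution from $0$. By Lemma \ref{l-supp}(b), the law of $W(1)$ has full support. Conditioning at time $1$ gives solutions from a dense set of points, and limits of these give solutions from all points.

Fix $q>0$ and a bounded continuous $f$, and define
\[
u(w)=\sup\E\int_0^\iy e^{-qt}f(W(t))dt,\qquad M(t)=e^{-qt}u(W(t))+\int_0^te^{-qs}f(W(s))ds,
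\]
where the supremum is over all solutions from $w$. By compactness, $u$ is upper semicontinuous and the supremum is attained. For a maximizer, conditioning and continuation give $\E M(\tau)=u(w)$ for every stopping time $\tau$. In particular
\begin{equation}\label{e-mv}
|u(w)-\E u(W(\tau))|\le2\|f\|_\iy\E\tau ,
\end{equation}
and $u$ is continuous by Lemma \ref{l-hold}. Our goal is to show that $M$ is a martingale under {\it every} solution.

Call a point {\it regular} if it has a neighborhood $O$ such that $M$, stopped on leaving $O$, is a martingale under every solution started in $O$. Let $\Sigma$ be the closed set of points that are not regular. Since $M$ is bounded and continuous, a covering argument shows that under any solution it is a martingale from any stopping time until the next visit to $\Sigma$. So we must show that $\Sigma=\emptyset$.

{\it Step 1: a point $z$ with at most one zero coordinate is regular.} It suffices to show that near $z$ the solution is a function of $X$, for then every solution agrees locally with a maximizer. This is clear if $z$ is an interior point. Suppose that $z_j=0$, and write $-j$ for the other coordinates. By \eqref{e-adm} and invariance of domain, $\Psi$ maps the face $\{w_j=0\}$ near $z$ onto the graph of a Lipschitz function $g$, defined in a neighborhood of $\Psi_{-j}(z)$. Near $z$, the function $k(w)=\Psi_j(w)-g(\Psi_{-j}(w))$ vanishes exactly on that face, and so it has one sign off the face. Until the exit from a neighborhood of $z$, a solution from $w$ satisfies
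\[
k(W)=\big[\Psi_j(w)+X_j-g(\Psi_{-j}(w)+X_{-j})\big]+I_j .
\]
For $w=z$, the bracket is positive at time $t$ with probability bounded below as $t\to0$. So the sign of $k$ is positive. Thus $I_j$ is the one-dimensional Skorohod regulator of the bracket, and it is determined by $X$.

{\it Step 2: a tangent system.} Suppose that $\Sigma\ne\emptyset$. To each $z$ associate the sets $\{j:z_j=0\}$ and $\{a:\varphi_a(z)=\Psi(z)\}$. At points near $z$ these sets can only be smaller. Choose $z_0\in\Sigma$ for which their total size is least, and call its sets $A$ and ${\cal A}$. Then all points of $\Sigma$ near $z_0$ have the same two sets, and $|A|\ge2$ by Step 1. Let $\K_0=\{x:x_A\ge0\}$, $\ell_a=D\varphi_a(z_0)$ and
\[
V_0=\{v:\ v_A=0\text{ and }\ell_av\text{ is the same for all }a\in{\cal A}\}.
\]
Let $z_k\in\Sigma$, $z_k\to z_0$ and $r_k\to0$. Since $\varphi_a(z_k)=\Psi(z_k)$ for $a\in{\cal A}$, every limit of $\Psi_{z_k,r_k}$ is a selection on $\K_0$ of the $\ell_a$, $a\in{\cal A}$. Such a limit is a conic system. Its spine contains $V_0$, because along a line parallel to $V_0$ it is a selection of affine functions with a common slope. If $z'_k\in\Sigma$ and $(z'_k-z_k)/r_k\to v$, then $v\in V_0$, because $\varphi_a(z'_k)-\varphi_a(z_k)$ is the same for all $a\in{\cal A}$.

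We check that there is only one limit. The $\ell_a$ have finitely many selections on $\K_0$. Indeed, finitely many hyperplanes cut $\K_0$ into convex cells in which distinct $\ell_a$ never agree, and on each cell a selection is a single $\ell_a$. So for $z\in\Sigma$ near $z_0$ and small $r$, $\Psi_{z,r}$ is close on the unit ball to exactly one selection. By continuity in $r$, this selection $\chi(z)$ does not depend on $r$. Now let $r_k=|z_k-z_0|>0$ and $v_k=(z_k-z_0)/r_k$. Then
\[
\Psi_{z_k,r_k}=\Psi_{z_0,r_k}(\cdot+v_k)-\Psi_{z_0,r_k}(v_k),
\]
and the limit points of $v_k$ lie in $V_0$. Therefore $\chi(z_k)=\chi(z_0)$ for large $k$.

In summary, there is a conic system $\Psi_0$, with spine $V$, such that whenever $z_k\in\Sigma$, $z_k\to z_0$ and $r_k\to0$,
\begin{equation}\label{e-tan}
\Psi_{z_k,r_k}\to\Psi_0,\quad\text{and all limit points of the sets }(\Sigma-z_k)/r_k\text{ lie in }V .
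\end{equation}
Let $\alpha<\beta$ be given by Lemma \ref{l-cone} for $\Psi_0$, and fix $\alpha'\in(\alpha,\beta)$.

{\it Step 3: the oscillation of $u$.} We claim that for some $C$,
\begin{equation}\label{e-reg}
\osc(u,B(z,r))\le Cr^\beta\qquad\text{for all }r>0\text{ and all }z\in\Sigma\text{ near }z_0 .
\end{equation}
Suppose not. Then there are $z_k\in\Sigma$ with $z_k\to z_0$, and radii $r_k$, such that $\omega_k=\osc(u,B(z_k,r_k))$ satisfies
\[
r_k^{-\beta}\omega_k\to\iy,\qquad r_k^{-\beta}\omega_k\ge\tfrac12\sup_{r\ge r_k}r^{-\beta}\osc(u,B(z_k,r)).
\]
As $u$ is bounded, $r_k\to0$. Put $h_k(x)=(u(z_k+r_kx)-u(z_k))/\omega_k$. Its oscillation is $1$ on $B(0,1)$ and at most $2R^\beta$ on $B(0,R)$ for $R\ge1$. By \eqref{e-mv}, it satisfies the hypothesis of Lemma \ref{l-hold} for $\Psi_{z_k,r_k}$, with $\kap=2\|f\|_\iy r_k^2/\omega_k\to0$. So a subsequence converges locally uniformly to a non-constant $h$ on $\K_0$, with $|h(x)|\le2(1+|x|)^\beta$. By \eqref{e-tan} and Lemma \ref{l-cone}, the rescaled maximizers converge to the unique solution for $\Psi_0$. Passing to the limit in \eqref{e-mv} at fixed times, with the help of the Gaussian tails, gives $h(x)=\E_xh(W(t))$. This contradicts Lemma \ref{l-cone}(b).

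{\it Step 4: escape from $\Sigma$.} We claim that there is $R>1$ with the following property. For all $w\notin\Sigma$ near $z_0$, under any solution from $w$,
\begin{equation}\label{e-esc}
\p\big(\dist(W,\Sigma)\text{ reaches }R\dist(w,\Sigma)\text{ before $W$ hits }\Sigma\big)\ge R^{-\alpha'} .
\end{equation}
Suppose that this fails, for a given $R$, along a sequence $w_k\to z_0$. Let $z_k\in\Sigma$ be nearest to $w_k$, let $r_k=|w_k-z_k|$, and blow up at $(z_k,r_k)$. The starting points $x_k$ have norm one, and the open unit ball about $x_k$ misses $(\Sigma-z_k)/r_k$. Along a subsequence, the solutions converge to the solution for $\Psi_0$ from some $x$ with $|x|=1$. Consider the open set of paths
\[
\Big\{\sup_{s\le1}|W(s)-x|<\tfrac12,\text{ and for some }t>1,\ \inf_{1\le s\le t}|\pi W(s)|>0\text{ and }|\pi W(t)|>R\Big\}.
\]
Apply Lemma \ref{l-supp}(b) to a short segment in the direction ${\bf 1}$, and then apply Lemma \ref{l-cone}(a). They show that the set has $\p_x$-probability at least $cR^{-\alpha}$, where $c$ depends on neither $x$ nor $R\ge2$. By \eqref{e-tan}, if the rescaled paths converge to a path in this set, then the event in \eqref{e-esc} occurs for all large $k$. By the Skorohod representation and Fatou's lemma, $R^{-\alpha'}\ge cR^{-\alpha}$. This is false for large $R$, and the claim follows.

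{\it Step 5: $z_0$ is regular.} Let $O$ be a small open ball about $z_0$ on which \eqref{e-reg} and \eqref{e-esc} hold. Let $\zeta$ be the exit time from $O$. Since $\dist(\cdot,\Sigma)$ is bounded on $O$, iteration of \eqref{e-esc} shows that a solution from $w\in O\setminus\Sigma$ leaves $O$ before hitting $\Sigma$ with probability at least $c\dist(w,\Sigma)^{\alpha'}$.

Take any solution from any $w\in O$, and a small $\eps$. Let $\sigma_1$ be the hitting time of $\Sigma$, and let $\sigma_{k+1}$ be the first visit to $\Sigma$ at or after time $\sigma_k+\eps^2$. Near $z_0$, the set $\Sigma$ lies in $\{w_A=0\}$. So by Lemma \ref{l-supp}(b) and scaling, on $\{\sigma_k<\zeta\}$ we have $\dist(W(\sigma_k+\eps^2),\Sigma)\ge\eps$ with conditional probability at least $c$. Hence $\zeta\le\sigma_{k+1}$ with conditional probability at least $c\eps^{\alpha'}$, and
\[
\E\,\#\{k:\sigma_k<\zeta\}\le C\eps^{-\alpha'} .
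\]
Before $\sigma_1$, and between $\sigma_k+\eps^2$ and $\sigma_{k+1}$, the process $M$ is a martingale. On $\{\sigma_k<\zeta\}$, \eqref{e-reg} and Lemma \ref{l-osc} bound the conditional mean of $\osc(M,[\sigma_k,\sigma_k+\eps^2])$ by $C\eps^\beta$. Therefore, for every $t$,
\[
|\E M(t\wedge\zeta)-u(w)|\le C\eps^{\beta-\alpha'} .
\]
Let $\eps\to0$. The resulting identity holds for all solutions started in $O$. So, by conditioning, $M(\cdot\wedge\zeta)$ is a martingale under each of them. Thus $z_0$ is regular, a contradiction, and $\Sigma=\emptyset$.

It follows that $\E\int_0^\iy e^{-qt}f(W(t))dt=u(w)$ for every solution from $w$. As $q$ and $f$ are arbitrary, the law of each $W(t)$ is unique. By conditioning, so is the law of $W$.

It remains to recover $X$ from $W$. Sum the increments of $\Psi(W)$ over the parts of $[0,t]$ that run from a time when $d(W)\ge\eps$ until the next zero of $d(W)$. On these intervals $I$ is constant, and outside them $d(W)<\eps$. By Lemma \ref{l-supp}(a), the sum converges to $X(t)$ in $L^2$ as $\eps\to0$. So the law of $(W,X)$ is unique. \qed

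\subsection{Proof of the limit theorem}

\noi{\bf Proof of Theorem \ref{t-main}:}
(a) Theorems \ref{t-ssc}(b) and \ref{t-uniq} give $(W^N,I^N)\Rightarrow(W,I)$. The rest follows from Theorem \ref{t-ssc}(a), since
\[
\calQ_c(t)(-\iy,y]=\la_c\big[(Z_c(t)-H_c(y))^+-(Z_{c^-}(t)-H_c(y))^+\big]
\]
and this measure depends continuously on $Z(t)$.

(b) Let $c=(r,n_r)$. For the route $r$ customers that arrive in $[0,N^2T]$, let $N\ell_i$ and $N\ell'_i$ be the lead times on entering and on leaving the network. Lead times decrease at unit rate, and the number of customers present at time $N^2T$ is of order $N$. So for $y<y'$, writing $|\cdot|$ for length,
\[
\frac1{N^2}\sum_i\big|(y,y']\cap[\ell'_i,\ell_i]\big|=\la^N_r\int_0^T\big(\eta^N_c(t,y')-\eta^N_c(t,y)\big)dt+o(1)
\]
in probability. By part (a) and Theorem \ref{t-ssc}(a), the right side converges in distribution to
\[
\la_r\int_0^T\big[(Z_c(t)-H_r(y'))^+-(Z_c(t)-H_r(y))^+\big]dt .
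\]
For $(y,y']=(-\eps,0]$, only late customers contribute to the sum, each by at most $\eps$. For $(y,y']=(0,\eps]$, each late customer with $\ell_i>\eps$ contributes exactly $\eps$. Therefore $N^{-2}\Lambda^N_r(T)$ is asymptotically bounded below and above, in distribution, by
\[
\la_r\int_0^T\Ir_{\{Z_c(t)\ge H_r(-\eps)\}}dt\qquad\text{and}\qquad\la_rTG_r(\eps)+\la_r\int_0^T\Ir_{\{Z_c(t)>H_r(\eps)\}}dt .
\]
As $\eps\to0$, both bounds tend to the stated limit, provided that $Z_c$ spends zero time at the level $H_r(0)$.

To check this, note that $H_r(0)>0$. So by \eqref{e-z}, $z_c(F)=H_r(0)$ forces $F_j=0$ for some $j$. For each choice of the infinite coordinates of $F$, the vector ${\sf u}(z(F))$ is a Lipschitz function of the finite ones. Hence $\{{\sf u}(z):z\in\calZ,\ z_c=H_r(0)\}$ is Lebesgue null. The process $\Psi(W)$ spends zero time in this set, because $W$ spends zero time on the boundary by Lemma \ref{l-supp}(a), and $\Psi(W)$ moves as a nondegenerate Brownian motion while $W$ is in the interior. \qed

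\end{document}
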